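\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Seq}{\textnormal{\textsc{Seq}}}
\newcommand{\Cyc}{\textnormal{\textsc{Cyc}}}
\newcommand{\Mset}{\textnormal{\textsc{Mset}}}
\newcommand{\Pset}{\textnormal{\textsc{Pset}}}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathrm{Pr}\left[#1\right]}
\newcommand{\iu}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
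\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Unlabelled Constructible Classes: Asymptotic Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic form of the counting sequence of every unlabelled class that can be specified, possibly recursively, by sums, products, sequences, cycles, multisets and sets. No irreducibility, aperiodicity or growth condition is imposed, and radius of convergence $\rho=1$ is included. On each residue class of a suitable modulus the sequence vanishes eventually, or is asymptotic to $Kn^{\al-1}(\ln n)^k\rho^{-n}$, or is asymptotic to a finite sum of saddle-point terms. For $\rho<1$ one saddle point always suffices. For $\rho=1$ this is false: we construct two classes of nested multisets whose counting sequences have a ratio that oscillates between $0$ and $\infty$ on every residue class.
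\end{abstract}

{\small\tableofcontents}

\section{Introduction and Main Results}

\paragraph{Multisets and Specifications}
A combinatorial class $\C$ is a set of objects with sizes in $\Nat_0$ such that the number $c_n$ of objects of size $n$ is finite for each $n$. Its generating series is $C(z)=\sum_n c_nz^n$. If $c_0=0$, we can form the classes $\Mset(\C)$, $\Pset(\C)$, $\Cyc(\C)$ and $\Seq(\C)$ of finite multisets, sets, cycles and sequences of $\C$-objects. With $y$ marking the number of components and $\phi$ denoting Euler's function, their generating series are, in this order,
\begin{equation}\label{eq:polya}
 \exp\Big\{\sum_{j\ge1}\frac{y^jC(z^j)}{j}\Big\},\quad
 \exp\Big\{-\sum_{j\ge1}\frac{(-y)^jC(z^j)}{j}\Big\},\quad
 \sum_{j\ge1}\frac{\phi(j)}{j}\ln\frac1{1-y^jC(z^j)},\quad
 \frac1{1-yC(z)}.
\end{equation}
If $\K$ is one of these constructions, then $\K_\Omega(\C)$ is the subclass in which the number of components lies in $\Omega$. We use the abbreviations $\K_k$ and $\K_{\ge k}$.

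Let $\E$ and $\Z$ consist of one object of size $0$ and $1$, respectively. A \emph{specification} is a finite system of rules, one for each of the symbols $\Y_1,\dots,\Y_q$, of the forms
\[
 \Y_i=\E,\qquad \Y_i=\Z,\qquad \Y_i=\Y_j+\Y_l,\qquad \Y_i=\Y_j\times\Y_l,\qquad \Y_i=\K_\Omega(\Y_j),
\]
where $\Omega\subseteq\Nat_0$ is finite or cofinite. Arbitrary recursion is allowed, and the objects of $\Y_i$ are the finite terms that the rules generate. We only require that the system makes sense: each $\Y_i$ has finitely many objects of each size, and no argument of a construction $\K$ has an object of size~$0$. The classes obtained in this way are called \emph{constructible}. They are the classes of the unlabelled symbolic method~\cite[Ch.~I]{FS}, and they include integer partitions, necklaces, rooted trees and forests, identity trees, mapping patterns and unambiguous context-free languages. Analytic combinatorics aims to pass from such a description to an asymptotic formula. The question is whether its two main tools, singularity analysis and the saddle-point method, always achieve this.

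Much is known about a single application of $\Mset$, starting with the formula of Hardy and Ramanujan~\cite{HR}. The usual assumption is
\begin{equation}\label{eq:rv}
 c_n=h(n)\,n^{\al-1}\rho^{-n},\qquad h\text{ slowly varying}.
\end{equation}
The convergent case $\al<0$ is treated by Stufler~\cite{Stufler}, the logarithmic case by Arratia, Barbour and Tavar\'e~\cite{ABT}, and the expansive case $\al>0$ by Granovsky and Stark~\cite{GS}. In the expansive case Panagiotou and Ramzews~\cite{PR1} count the multisets with a given number of components when $\rho<1$, and in~\cite{PR2} they establish admissibility in the sense of Hayman~\cite{Hayman}. Their work is our starting point. The number of expansive multisets is not itself of the form~\eqref{eq:rv}, so these theorems cannot be applied twice in a row. Nested multisets have been studied in special cases, for example double partitions~\cite{Kaneiwa} and, on the logarithmic scale, trees of given height~\cite{PPPS}.

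On the side of recursion, Drmota~\cite{Drmota}, Lalley~\cite{Lalley} and Woods~\cite{Woods} obtain the law $Kn^{-3/2}\rho^{-n}$ for irreducible positive systems. Bell, Burris and Yeats~\cite{BBY} prove it for a large family of single equations built from the operators~\eqref{eq:polya}; they have to leave out $\Pset$ because of its negative terms. Banderier and Drmota~\cite{BD} settle all systems of sums and products. The most general results concern \emph{labelled} classes. Extending the non-recursive theory of Flajolet, Salvy and Zimmermann~\cite{FSZ}, Pivoteau and Salvy~\cite{PS} derive asymptotic expansions for all labelled constructible classes with algebraic-logarithmic dominant singularities. This leaves out the faster growing singularities, which are the ones that expansive multisets have.

\paragraph{Our Contribution}
We answer the question for all unlabelled constructible classes. The two tools do suffice, with one amendment: if the radius of convergence is $1$, several saddle-point terms may have to be added. An explicit example shows that this amendment is necessary.

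\subsection{Main Results}

A \emph{series} will always be a power series with coefficients in $\Nat_0$ and positive radius of convergence. Its coefficients are denoted by the corresponding lower case letter. Its \emph{restriction} to a progression $r+d\Int$ consists of the terms with exponents in that progression. Let $F$ be a series that is not a polynomial, so that its radius $\rho$ is at most $1$. For $x=\rho e^{-t}$, $t>0$, the Boltzmann variable $X_F$ and its mean and variance are
\[
 \pr{X_F=n}=\frac{f_nx^n}{F(x)},\qquad \mu_F(x)=\frac{xF'(x)}{F(x)},\qquad \sigma_F^2(x)=x\mu_F'(x).
\]
Let $\varphi$ be the standard normal density. We call $F$ \emph{Gaussian on $r+d\Int$} if it is supported on $r+d\Int$ and, as $t\to0$,
\begin{equation}\tag{LLT}\label{eq:llt}
 t\sigma_F\to\infty\qquad\text{and}\qquad
 \sup_{n\in r+d\Int}\Big|\sigma_F\pr{X_F=n}-d\,\varphi\Big(\frac{n-\mu_F}{\sigma_F}\Big)\Big|\to0 .
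\end{equation}
A local limit law of this kind is the main conclusion of Hayman's theory~\cite{Hayman}; the probabilistic view of it is developed by B\'aez-Duarte~\cite{Baez}. Taking for $x$ the unique solution $x_n$ of $\mu_F(x_n)=n$ gives the saddle-point formula
\begin{equation}\tag{Saddle}\label{eq:saddle}
 f_n\sim \mathsf{S}_n(F):=\frac{d\cdot F(x_n)}{\sqrt{2\pi\sigma_F^2(x_n)}}\cdot x_n^{-n},\qquad n\to\infty,\ n\in r+d\Int .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\A$ be constructible. There is $d\in\Nat$ such that for each residue $r$ one of the following holds as $n\to\infty$ in $r+d\Int$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $a_n=0$ for all large $n$.
\item $a_n\sim K\,n^{\al-1}(\ln n)^k\rho^{-n}$ with $K>0$, $0<\rho\le1$ and $k\in\Nat_0$. Here either $\al\ge0$, or $k=0$ and $\al\in\{-\frac12,-\frac14,-\frac18,\dots\}$.
\item $a_n\sim \mathsf{S}_n(F_1)+\dots+\mathsf{S}_n(F_m)$, where the series $F_1,\dots,F_m$ are Gaussian on $r+d\Int$ and have a common radius $\rho$.
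\end{enumerate}
In cases \textup{(II)} and \textup{(III)} we have $a_{n+d}/a_n\to\rho^{-d}$.
\end{theorem}

All parameters, including $\rho$, may depend on $r$. The proof constructs the series $F_i$ by following the specification. The dyadic exponents in (II) are those found in~\cite{BD,PS}, so the operators~\eqref{eq:polya} create no new negative exponents. In particular, no constructible class has the counting sequence of unrooted trees, which is of order $n^{-5/2}\rho^{-n}$.

In two important situations the sum in (III) collapses. The first is exponential growth.

\begin{theorem}\label{thm:exp}
The modulus in Theorem~\ref{thm:main} can be chosen such that, whenever case \textup{(III)} occurs with $\rho<1$, the restriction $F$ of $A$ to $r+d\Int$ is itself Gaussian, so that $a_n\sim\mathsf S_n(F)$. Moreover, for any two constructible classes $\A,\B$ there is $d$ such that $a_n/b_n$ has a limit in $[0,\infty]$ on each residue class modulo $d$ on which $b_n$ grows exponentially.
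\end{theorem}

The second is that the outermost construction is a multiset or a set. The next theorem extends the formula for expansive multisets, see~\cite{GS} and~\cite[Thm.~1.1]{PR1}, to components of any constructible growth and periodicity.

\begin{theorem}\label{thm:mset}
Let $\C$ be an infinite constructible class with $c_0=0$ and radius $\rho$, and suppose that $nc_n\rho^n$ is unbounded. Let $G$ be the series of $\Mset(\C)$ or $\Pset(\C)$, and let $x_n$ solve $\mu_G(x_n)=n$. There is a periodic function $\psi\ge0$ such that $g_n=0$ if $\psi(n)=0$, and along the remaining $n$
\[
 g_n\sim\psi(n)\cdot\frac{G(x_n)}{\sqrt{2\pi\sigma_G^2(x_n)}}\cdot x_n^{-n}.
\]
For multisets with $\rho=1$ we have $\psi\equiv1$, provided that the sizes in $\C$ have greatest common divisor~$1$.
\end{theorem}

The growth hypothesis is automatic if $\rho=1$. For instance, the theorem enumerates unlabelled rooted trees of height at most $h$ for every fixed $h\ge2$.

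One might now expect that a single saddle point is always enough, and that constructible counting sequences are always comparable on suitable residue classes. Both expectations are wrong.

\begin{theorem}\label{thm:osc}
There are classes $\A,\B$ of radius $1$, built from $\Z$ by $+$, $\times$ and $\Mset$ without recursion, such that on every progression $r+d\Int$
\[
 \liminf_{n\to\infty} a_n/b_n=0\qquad\text{and}\qquad\limsup_{n\to\infty} a_n/b_n=\infty .
\]
No restriction of $A+B$ is Gaussian. Hence $m\ge2$ is necessary in Theorem~\ref{thm:main} for the class $\A+\B$.
\end{theorem}

\subsection{Notes on the Proof \& Perspective}

The task is to find a family of series that is closed under all constructions and under recursion. Hayman's admissible functions are closed under products and exponentials, but not under sums. Theorem~\ref{thm:osc} shows that this defect is present among constructible series. We therefore keep sums unevaluated and work with finite sums of \emph{blocks}, each of which lives on one progression. This suits multisets, because $\Mset$ turns sums into products, and products of series correspond to sums of independent Boltzmann variables.

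Two difficulties have no labelled counterpart. First, for $\rho=1$ the terms $C(z^j)$, $j\ge2$, in~\eqref{eq:polya} are no longer analytic perturbations, and the unit circle is typically a natural boundary. We show that~\eqref{eq:llt} for the components already implies~\eqref{eq:llt} for the multisets, so that no analytic continuation is needed. Second, $\Pset$ destroys the positivity of the equations. We use only that their derivatives \emph{along the solution} count something. This is enough to carry out the Perron--Frobenius analysis of~\cite{Drmota,Lalley,Woods} and the halving of exponents of~\cite{BD}.

We make no claim about deciding algorithmically which case of Theorem~\ref{thm:main} applies; see~\cite{PS} for the issues involved. We also leave open the bivariate problem of~\cite{PR1}, where the number of components is prescribed, for a general constructible class of components.

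\subsection{Plan of the Paper}

Section~\ref{sec:prep} collects auxiliary facts. In Section~\ref{sec:strategy} we introduce blocks, state six closure lemmas and deduce Theorems~\ref{thm:main} and~\ref{thm:mset}. Section~\ref{sec:proofs} contains the proofs of these lemmas and of Theorems~\ref{thm:exp} and~\ref{thm:osc}.

\section{Preparations}\label{sec:prep}

We write $F\preceq G$ for coefficientwise inequality, $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$. The letters $K,c,\eps$ denote positive constants that may change.

\subsection{Gaussian Series}

For series with a common radius we write $\tilde F\simeq F$ if, as $t\to0$, the ratio $\tilde F(x)/F(x)$ has a finite positive limit, $\mu_{\tilde F}=\mu_F+o(\sigma_F)$ and $\sigma_{\tilde F}\sim\sigma_F$. The first two parts of the next lemma follow~\cite{Hayman}.

\begin{lemma}\label{lem:gauss}
Let $F$ be Gaussian on $r+d\Int$, and write $X,\mu,\sigma$ for $X_F,\mu_F,\sigma_F$.
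\begin{enumerate}[label=\textup{(\roman*)}]
\item As $t\to0$ we have $F(x)\to\infty$, $\sigma=o(\mu)$, $\ln\mu=o(\ln F(x))$ and $\ex{X^3}\ll\mu^3$.
\item Along $r+d\Int$ we have $f_{n+d}/f_n\to\rho^{-d}$, and $f_n\rho^n$ grows faster than any power of $n$.
\item Let $r'+d'\Int\subseteq r+d\Int$ and $s\in\Int$. Let $\tilde F$ be a series supported on $s+r'+d'\Int$ with $\tilde f_{n+s}\sim Kf_n$ along $r'+d'\Int$. Then $\tilde F$ is Gaussian on $s+r'+d'\Int$ and $\tilde F\simeq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:llt}, $(X-\mu)/\sigma$ converges to the standard normal law. As $X\ge0$, this forces $\sigma=o(\mu)$, and so $t\mu\to\infty$. Differentiating with respect to $t$ gives $(\ln F)'=-\mu$ and $\mu'=-\sigma^2$. Hence $F\to\infty$ and $(\ln\mu)'/(\ln F)'=\sigma^2/\mu^2\to0$, so that $\ln\mu=o(\ln F)$. Also $(1/\mu)'\to0$, so the mean changes by a factor of at most $2$ on the interval $[t-1/\mu,t]$. Thus $\mathbb E[e^{X/\mu}]=F(xe^{1/\mu})/F(x)\le e^2$, which completes (i).

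For (ii) apply~\eqref{eq:llt} at $x=x_n$ to $n$ and $n+d$. This gives the ratio limit, as well as $f_n\rho^n\ge f_nx_n^n\gg F(x_n)/n$. By (i), $\ln n=o(\ln F(x_n))$.

For (iii) note that $(X-\mu)^2/\sigma^2$ is uniformly integrable as $t\to0$, since its mean equals that of its weak limit. We claim that for $j=0,1,2$
\[
 \frac1{F(x)}\sum_n\tilde f_{n+s}\,x^n\Big(\frac{n-\mu}{\sigma}\Big)^j\to\frac{Kd}{d'}\int u^j\varphi(u)\,du .
\]
For fixed $M$, the range $|n-\mu|\le M\sigma$ is a Riemann sum by~\eqref{eq:llt}. The finitely many $n$ with $\tilde f_{n+s}>2Kf_n$ contribute $O(\mu^2/F(x))=o(1)$. The remaining terms are small for large $M$ by uniform integrability. The claim gives $\tilde F\simeq F$, and with this normalization~\eqref{eq:llt} carries over from $F$ to $\tilde F$.
\end{proof}

\subsection{Singular Expansions}\label{sec:singular}

Let $\gamma\in\{\frac12,\frac14,\dots\}$. A function $F$ that is analytic for $|z|<\rho$ has a \emph{$\gamma$-expansion} on $|z|=\rho$ if the following holds for some $d$ and $\eps$. It continues analytically across the circle, except possibly at the points $\rho\zeta$ with $\zeta^d=1$. At each of these it continues to the sector $0<|w|<\eps$, $|\arg w|<\pi/2+\eps$, where $w=1-z/(\rho\zeta)$, and there
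\[
 F(z)=F(\rho\zeta)-\lambda_\zeta w^\gamma+O(|w|^{\gamma+\eps}).
\]
The constants $\lambda_\zeta=\lambda_\zeta(F)$ may vanish, so a $\gamma$-expansion is also one for each smaller $\gamma$. Singularity analysis~\cite[Thm.~VI.5]{FS} gives
\[
 f_n\rho^n=\big(P_F(n)+o(1)\big)\,n^{-1-\gamma},\qquad P_F(n):=|\Gamma(-\gamma)|^{-1}\sum\nolimits_{\zeta}\lambda_\zeta\zeta^{-n}.
\]
If $F$ is a series, the periodic function $P_F$ is non-negative. By averaging, it is non-zero if and only if $\lambda_1>0$.

Now let $\A=\K_\Omega(\cU)$ with $\K\in\{\Mset,\Pset,\Cyc\}$, and suppose that $U$ has radius at least $\rho$, where $\rho<1$. By~\eqref{eq:polya} we can write $A(z)=\Psi(z,U(z))$, where the terms $U(z^j)$ with $j\ge2$ are regarded as functions of $z$. The function $\Psi(z,u)$ is analytic for $|z|<\sqrt\rho$ and all $u$. The only exception is $\Cyc_\Omega$ with $\Omega$ infinite, where we need $U(\rho)\le1$ and $|u|<1$. Differentiating~\eqref{eq:polya} shows that
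\begin{equation}\label{eq:deriv}
 S(z):=\Psi_u(z,U(z))\quad\text{is the series of}\quad
 \Mset_{\Omega-1}(\cU),\quad\Pset_{\Omega-1}(\cU)\quad\text{or}\quad\Seq_{\Omega-1}(\cU),
\end{equation}
respectively. In the same way $\Psi_{uu}(z,U(z))$ has non-negative coefficients. For $\A=\Seq(\cU)$ we take $\Psi=1/(1-u)$ and $S=(1-U)^{-2}$.

\begin{lemma}\label{lem:sub}
In this setting let $U$ have a $\gamma$-expansion on $|z|=\rho$ with $\lambda_1>0$. For sequences, and for cycles with $\Omega$ infinite, assume $U(\rho)<1$. Then $A$ has a $\gamma$-expansion and
\begin{equation}\label{eq:PA}
 P_A(n)=\sum\nolimits_{j\ge0}s_j\rho^jP_U(n-j).
\end{equation}
If $\Omega=\{k,k+1,\dots\}$, then $P_A(n)>0$ whenever $a_n>0$.
\end{lemma}

\begin{proof}
Taylor expansion of $\Psi$ gives a $\gamma$-expansion with $\lambda_\zeta(A)=S(\rho\zeta)\lambda_\zeta(U)$, which is~\eqref{eq:PA}. Let $d$ be a period of $P_U$ and let $P_U(n_0)>0$. Then $\cU$ has infinitely many objects with size in $n_0+d\Int$. Given an $\A$-object of size $n$, add $d-1$ new and distinct components of this kind. This shows that $s_j>0$ for some $j\equiv n-n_0 \pmod d$, and so $P_A(n)>0$.
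\end{proof}

\subsection{Probabilistic Estimates}

Let $X$ be a sum of independent variables with total mean $\mu$ and total variance $\sigma^2$. Let $\Lambda\sigma^3<\infty$ be the sum of their third absolute central moments. Esseen's inequality~\cite[Ch.~V, Lem.~1]{Petrov} states that
\begin{equation}\label{eq:esseen}
 \big|\mathbb E\big[e^{\iu s(X-\mu)/\sigma}\big]-e^{-s^2/2}\big|\le16\Lambda|s|^3e^{-s^2/3}\qquad\text{for }|s|<1/(4\Lambda).
\end{equation}
It extends to infinite sums by passing to the limit. Outside this range we will use the following bound.

\begin{lemma}\label{lem:trig}
Let $\gcd(r,d)=1$ and $\delta>0$. Uniformly for large $M$ and $\delta/M\le|\theta|\le\pi$,
\[
 \sum_{M\le n<2M,\ n\in r+d\Int}(1-\cos n\theta)\gg M .
\]
\end{lemma}

\begin{proof}
Suppose that the sum is $o(M)$ along some sequence of pairs $(M,\theta)$ with $M\to\infty$. Write $\theta=2\pi j/d+s/M$ with $j\in\Int$ and $|s|/M\le\pi/d$. We may assume that $j$ is fixed and $s\to s_0\in[-\infty,\infty]$. If $s_0$ is infinite, the geometric sum of the $e^{\iu n\theta}$ is $O(M/|s|)=o(M)$, a contradiction. Otherwise we obtain $\int_1^2(1-\cos(2\pi jr/d+s_0u))\,du=0$. Then $s_0=0$ and $d\mid j$, hence $j=0$. This contradicts $M|\theta|\ge\delta$.
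\end{proof}

\section{General Proof Strategy}\label{sec:strategy}

\subsection{Proof Setup: Blocks and Contexts}\label{sec:setup}

\paragraph{Blocks}
A \emph{block} of modulus $d$ and radius $\rho$ is a series $F$ that is supported on a progression $r+d\Int$ and, along this progression, is of one of four types:
\begin{itemize}
\item \emph{convergent}: $F$ has a $\gamma$-expansion on $|z|=\rho$ and $f_n\rho^n\sim Kn^{-1-\gamma}$;
\item \emph{logarithmic}: $f_n\rho^n=K/n+O(n^{-1-\eps})$;
\item \emph{expansive}: $f_n\rho^n\sim Kn^{\al-1}(\ln n)^k$ with $\al\ge0$, $k\in\Nat_0$ and $(\al,k)\ne(0,0)$;
\item \emph{Gaussian}: $F$ has radius $\rho$ and is Gaussian on $r+d\Int$.
\end{itemize}
Every block satisfies $f_{n+d}/f_n\to\rho^{-d}$. Since the coefficients are integers, a block of radius $1$ is Gaussian, or expansive with $\al\ge1$. If $F$ is a monomial, a block of radius greater than $\rho$, or a non-Gaussian block of radius $\rho$, then comparing sums with integrals gives $a,b\ge0$ such that at $x=\rho e^{-t}$
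\begin{equation}\label{eq:small}
 F(x)\sim Kt^{-a}\ln^b(1/t)\qquad\text{and}\qquad\ex{X_F^2}\ll t^{-2}.
\end{equation}

A series, and any class that it enumerates, is \emph{tame} if it is a finite sum of monomials and blocks. We record three facts.
\begin{enumerate}[label=(T\arabic*)]
\item Restricting a block to a subprogression, multiplying it by a monomial, or changing finitely many of its coefficients preserves its type. For Gaussian blocks this is Lemma~\ref{lem:gauss}(iii). For convergent blocks note that a restriction of $F$ is a linear combination of functions $F(\zeta z)$. So we can always pass to a common modulus, and tameness does not depend on finitely many coefficients.
\item If a series $F$ has a $\gamma$-expansion and $P_F(n)>0$ for all large $n$ with $f_n>0$, then $F$ is tame with convergent blocks. To see this, restrict to the residue classes modulo a period of $P_F$.
\item If $F$ is tame with radius $\rho$ and $F(\rho)<\infty$, then all its blocks of radius $\rho$ are convergent. Hence $\rho<1$, and $F$ has a $\gamma$-expansion with $\lambda_1>0$.
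\end{enumerate}
By integrality, a tame class is a disjoint union of finitely many \emph{pieces}, each of which is a single object or is enumerated by a block.

\paragraph{Contexts}
Consider a specification. We replace sequences by products and by rules $\mathcal S=\E+\Y_j\times\mathcal S$, and we split up the sets $\Omega$. We may therefore assume that each construction is $\K_k$ or $\K_{\ge k}$ with $k\ge2$ and $\K\in\{\Mset,\Pset,\Cyc\}$.

The \emph{dependency graph} has a vertex $i$ for each \emph{infinite} class $\Y_i$, and an arc $i\to j$ if $\Y_j$ occurs in the rule for $\Y_i$. A \emph{context} for this arc is a $\Y_i$-object in which one immediate constituent from $\Y_j$ has been replaced by a hole of size $0$. The series $J_{ij}$ of these contexts is non-zero. It is the partial derivative of the $i$-th equation with respect to $Y_j$, evaluated along the solution. This is clear for sums and products, and it is~\eqref{eq:deriv} for the other rules. Contexts can be nested along any walk in the graph, and they have the following property.
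\begin{itemize}
\item[($*$)] An object of size greater than $M$ can be inserted into any matching context of size at most $M$. If the length of the walk is given, the result determines both the context and the object.
\end{itemize}
Indeed, at each level the constituent containing the inserted object is the only one of size greater than $M$. In particular, no repetition can arise in a set.

No context along a non-empty closed walk has size $0$, since iterating it would give infinitely many objects of one size. It follows that all radii are positive. Indeed, the subterms of positive size of an object of size $n$ form a tree with $n$ leaves whose unbranched paths have bounded length. Each of its $O(n)$ nodes has at most one child of size $0$, taken from a finite list. So there are at most $K^n$ such objects.

A strongly connected component $I$ of the graph is \emph{recursive} if it contains a cycle. Its \emph{inputs} are the classes outside $I$ that occur in its rules. A recursive component is \emph{linear} if each of its rules is a sum, or a product with only one factor in $I$. Otherwise it is \emph{nonlinear}.

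\subsection{Proof of the Main Results}

The following lemmas are proved in Section~\ref{sec:proofs}. In all of them $c_0=0$.

\begin{lemma}\label{lem:prod}
The product of two blocks of the same modulus is a block, whose radius $\rho$ is the smaller of the two radii. It is Gaussian if and only if some factor of radius $\rho$ is Gaussian. If it is not Gaussian and some factor of radius $\rho$ is expansive with $\al>0$, then so is the product. In particular, sums and products of tame series are tame.
\end{lemma}

\begin{lemma}\label{lem:fixed}
If $\C$ is tame and $k\ge2$, then $\Mset_k(\C)$, $\Pset_k(\C)$ and $\Cyc_k(\C)$ are tame.
\end{lemma}

\begin{lemma}\label{lem:seq}
If $\C$ is tame, then $\Seq(\C)$ and $\Cyc_{\ge k}(\C)$ are tame without Gaussian blocks.
\end{lemma}

The next lemma is the step that allows multisets to be nested.

\begin{lemma}\label{lem:llt}
Let $C$ be an expansive or Gaussian block on $r+d\Int$ with radius $0<\rho\le1$, and let $G$ be the series of $\Mset(\C)$ or $\Pset(\C)$. Then $G$ has radius $\rho$, is Gaussian on $\gcd(r,d)\Int$, and satisfies $\ln\sigma_G=o(C(x))$.
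\end{lemma}

\begin{lemma}\label{lem:mset}
Let $\C$ be tame, $\K\in\{\Mset,\Pset\}$ and $k\ge0$. Let $G$ and $A$ be the series of $\K(\C)$ and $\K_{\ge k}(\C)$. If some block of $C$ of minimal radius is expansive or Gaussian, then for a suitable modulus every non-zero restriction $F$ of $A$ is Gaussian and satisfies $F\simeq G$. Otherwise $A$ is tame without Gaussian blocks.
\end{lemma}

\begin{lemma}\label{lem:nonlin}
If the inputs of a nonlinear component are tame, then its classes are tame with convergent blocks.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that every class of the specification is tame. Finite classes are tame. We proceed by induction over the components, so assume that the inputs of $I$ are tame. If $I$ is not recursive, Lemmas~\ref{lem:prod}--\ref{lem:seq} and~\ref{lem:mset} apply. If $I$ is nonlinear, Lemma~\ref{lem:nonlin} applies. If $I$ is linear, its equations read $\mathbf Y=J\mathbf Y+\mathbf b$, where $J$ and $\mathbf b$ have tame entries. Eliminating the unknowns one at a time uses only sums, products and the operation $U\mapsto1/(1-U)$. Here $U$ counts contexts along closed walks, so that $U(0)=0$. Hence Lemmas~\ref{lem:prod} and~\ref{lem:seq} apply.

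Now write $A$ as a polynomial plus blocks of a common modulus $d$, and fix $r$. If no block lives on $r+d\Int$, we are in case (I). Otherwise only the blocks on $r+d\Int$ of minimal radius $\rho$ matter. If none of them is Gaussian, those of largest order give (II). If some are Gaussian, the others are negligible by Lemma~\ref{lem:gauss}(ii), and~\eqref{eq:saddle} gives (III). The ratio limit is inherited from the blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mset}]
We have just seen that $C$ is tame. As $nc_n\rho^n$ is unbounded, one of its blocks of radius $\rho$ is expansive or Gaussian. Apply Lemma~\ref{lem:mset} with $k=0$, and evaluate~\eqref{eq:llt} for each non-zero restriction at $x_n$. This gives the formula with $\psi(n)=d\lim_{t\to0}\pr{X_G\in n+d\Int}$. For multisets we have $g_{n+s}\ge g_n$ whenever $c_s>0$. If $\rho=1$, this implies $\psi(n+s)\ge\psi(n)$. If these $s$ have greatest common divisor $1$, then periodicity forces $\psi$ to be constant, and its mean value is $1$.
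\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:prod}}

Let the blocks be $F_1,F_2$, living on $r_1+d\Int$ and $r_2+d\Int$, where $F_1$ has radius $\rho$.

Suppose first that no factor of radius $\rho$ is Gaussian. Let $u_n,v_n$ be the coefficients of $F_1(\rho z)$ and $F_2(\rho z)$, reindexed along the two progressions, and split $\sum_jv_ju_{n-j}$ at $j=n/2$. There are three cases, up to symmetry.

If both sequences are summable, the convolution is asymptotic to $u_n\sum_jv_j+v_n\sum_ju_j$. The product has a $\gamma$-expansion for the smallest exponent that occurs, so it is convergent.

If only $(v_n)$ is summable, then $v_n\ll n^{-1-\eps}$ with $0<\eps<1$. The terms $j>n/2$ contribute $O(n^{-\eps}u_n\ln n)$, and dominated convergence gives
\begin{equation}\label{eq:conv}
 \sum\nolimits_jv_ju_{n-j}\sim u_n\sum\nolimits_jv_j .
\end{equation}
If $F_1$ is logarithmic, the error term in its definition persists with a smaller $\eps$, since $\sum_{j\le n/2}v_j(\frac1{n-j}-\frac1n)\ll n^{-1-\eps}$. So the product has the type of $F_1$.

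If neither sequence is summable, let $(\al_i,k_i)$ be their parameters, with $(0,0)$ for a logarithmic block. If $\al_1,\al_2>0$, the convolution is a Riemann sum for a Beta integral, and the product is expansive with parameters $(\al_1+\al_2,k_1+k_2)$. If $\al_2=0$, the half $j\le n/2$ is asymptotic to $u_n\sum_{j\le n}v_j\sim Ku_n(\ln n)^{k_2+1}$. The other half has the same form if $\al_1=0$, and is $O(u_n(\ln n)^{k_2})$ otherwise. So the product is expansive with parameters $(\al_1,k_1+k_2+1)$.

Now let $F_1$ be Gaussian. If $F_2$ has a larger radius, the ratio limit for $F_1$ and dominated convergence give $[z^{n+r_2}]F_1F_2\sim K[z^n]F_1$, and Lemma~\ref{lem:gauss}(iii) applies. Otherwise $X_{F_1F_2}$ is the sum of the independent Boltzmann variables $X_1,X_2$ of the factors. Take any sequence $t\to0$. After passing to a subsequence, and exchanging the factors if necessary when both are Gaussian, we have $\sigma_2/\sigma_1\to\tau\in[0,1]$. If $F_2$ is not Gaussian, then $\tau=0$ by~\eqref{eq:small}. In either case $(X_2-\mu_2)/\sigma_1$ converges weakly to $\mathcal N(0,\tau^2)$. Uniformly in $n\in r_1+r_2+d\Int$,
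\[
 \sigma_1\pr{X_1+X_2=n}=d\cdot\ex{\varphi\Big(\frac{n-\mu_1-\mu_2}{\sigma_1}-\frac{X_2-\mu_2}{\sigma_1}\Big)}+o(1).
\]
Since $\varphi$ is bounded and Lipschitz, the expectation is uniformly within $o(1)$ of the $\mathcal N(0,1+\tau^2)$ density at $(n-\mu_1-\mu_2)/\sigma_1$. This is~\eqref{eq:llt} for $F_1F_2$. \qed

\subsection{Proof of Lemma~\ref{lem:fixed}}

Split $\C$ into pieces $\C_i$ with a common modulus. For multisets and sets, $\K_k(\C)$ is the sum of the products $\prod_i\K_{k_i}(\C_i)$ with $\sum_ik_i=k$. For cycles, record the piece of each component. The resulting cyclic word is $w^\ell$ for a primitive word $w$, and the cycles with this pattern correspond bijectively to $\Cyc_\ell(\C_{w_1}\times\C_{w_2}\times\cdots)$. By Lemma~\ref{lem:prod} it thus suffices to treat the case that $C$ is a block on $r+d\Int$. The series $A$ of $\K_k(\C)$ is then supported on $kr+d\Int$.

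If $C$ is convergent, then $S$ in~\eqref{eq:PA} is non-zero and supported on $(k-1)r+d\Int$. So $P_A>0$ on $kr+d\Int$, and (T2) applies.

Otherwise $C(\rho)=\infty$, and $C^k$ is expansive or Gaussian. At most $\binom k2[z^n]C(z^2)C(z)^{k-2}$ of the $k$-tuples of total size $n$ have a repeated entry. We have $[z^n]C(z^2)\le([z^n]C^2)^{1/2}$, and $[z^n]C^2\to\infty$ along $2r+d\Int$. So for each $\eps>0$ there is a polynomial $Q$ supported on $2r+d\Int$ with $C(z^2)\preceq\eps C^2+Q$. Moreover $[z^n]QC^{k-2}=o([z^n]C^k)$. This is trivial for $k=2$, and for $k\ge3$ it follows from the ratio limit for $C^{k-2}$, Fatou's lemma and $C(\rho)=\infty$. Hence almost all tuples have distinct entries, and $a_n$ is asymptotic to $[z^n]C^k$ divided by $k!$, or by $k$ for cycles. Thus $A$ is a block, by definition or by Lemma~\ref{lem:gauss}(iii). \qed

\subsection{Proof of Lemma~\ref{lem:seq}}

We may assume $C\ne0$. Let $p$ be the greatest common divisor of the sizes in $\C$, and let $\rho$ be the largest number with $C(\rho)\le1$. Then $\rho\le1$. If $\rho=1$, then $C=z^p$ and both series are a monomial times $1/(1-z^p)$. So let $\rho<1$. If $C(\rho)<1$, then $\rho$ is the radius of $C$, and the claim follows from (T3), Lemma~\ref{lem:sub} and (T2).

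Let $C(\rho)=1$. The zeros of $1-C$ in $|z|\le\rho$ are the points $\rho\zeta$ with $\zeta^p=1$. Near each of them
\[
 1-C(z)=c\,w^\beta\big(1+O(|w|^\eps)\big),\qquad w=1-z/(\rho\zeta),
\]
with the same $c>0$. Here $\beta=1$ if $C$ has radius greater than $\rho$, and $\beta=\gamma$ from (T3) otherwise. Near any other singularity on the circle, $1/(1-C)$ and its logarithm equal a constant plus $O(|w|^\gamma)$. By~\eqref{eq:polya}, the series of $\Cyc_{\ge k}(\C)$ is $-\ln(1-C)$ plus a polynomial in $C(z)$ whose coefficients are analytic for $|z|<\sqrt\rho$. Singularity analysis now shows that $\Seq(\C)$ gives an expansive block on $p\Int$ with $\al=\beta$, and that $\Cyc_{\ge k}(\C)$ gives a logarithmic block on $p\Int$ with $K=p\beta$. \qed

\subsection{Proof of Lemma~\ref{lem:llt}}

We have $G(z)=\prod_n(1-z^n)^{-c_n}$ or $G(z)=\prod_n(1+z^n)^{c_n}$, and both products have radius $\rho$. Dividing all sizes by $\gcd(r,d)$, we may assume $\gcd(r,d)=1$. Put $p_n=c_nx^n$, and define
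\[
 (\nu,W)=\begin{cases}\big(\mu_C(x),\,C(x)\big)&\text{if $C$ is Gaussian},\\[2pt]
 \big(1/t,\,t^{-\al}\ln^k(1/t)\big)&\text{if $C$ is expansive}.\end{cases}
\]
Then $W\to\infty$ and eventually $\nu\ge1/t$. By Lemma~\ref{lem:gauss}(i), or by comparison with integrals,
\begin{equation}\label{eq:moments}
 \sum n^2p_n\asymp W\nu^2,\qquad\sum n^3p_n\ll W\nu^3,\qquad\text{and}\qquad\sum p_n\ll W\ \text{ if }\rho=1.
\end{equation}
The last bound uses that $\al\ge1$ for an expansive block of radius $1$.

\paragraph{The central range}
The product formula gives $X_G=\sum_{o\in\C}|o|\,\xi_o$ with independent multiplicities $\xi_o$. With $q=x^{|o|}$, the variable $\xi_o$ is geometric with ratio $q$, or Bernoulli with parameter $q/(1+q)$. Its variance lies between $q/4$ and $q/(1-q)^2$, and its third absolute central moment is $O(q/(1-q)^3)$. Now $n/(1-x^n)$ is at most $n/(1-\rho)$ if $\rho<1$, and at most $n+1/t\le n+\nu$ if $\rho=1$. Hence~\eqref{eq:moments} yields
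\[
 \sigma_G^2\asymp W\nu^2\qquad\text{and}\qquad\Lambda\ll W^{-1/2}.
\]
In particular $t\sigma_G\to\infty$. Also $\ln\sigma_G=o(C(x))$: in the Gaussian case $\nu=W^{o(1)}$, and in the expansive case $C(x)\gg\ln^2\nu$. For a small fixed $\delta>0$, inequality~\eqref{eq:esseen} applies to $s=\sigma_G\theta$ for all $|\theta|\le\delta/\nu$.

Both the geometric and the Bernoulli law satisfy $|\mathbb E[e^{\iu u\xi_o}]|\le e^{-q(1-\cos u)/4}$. So, by Fourier inversion, \eqref{eq:llt} follows once we show that
\begin{equation}\label{eq:minor}
 \sigma_G\int_{\delta/\nu}^{\pi}e^{-V(\theta)/4}\,d\theta\to0,\qquad\text{where }V(\theta)=\sum\nolimits_np_n(1-\cos n\theta).
\end{equation}

\paragraph{Gaussian components}
Choose $n_0\in r+d\Int$ with $\nu\le n_0<\nu+d$, and put $n_1=n_0+d$. By~\eqref{eq:llt} for $C$ we have $p_{n_0},p_{n_1}\gg W/\sigma_C\gg W/\nu$. The numbers $n_0,n_1$ are coprime, so $an_0+bn_1=1$ with integers $|a|,|b|\le2\nu$. Therefore $n_0\theta$ or $n_1\theta$ has distance at least $\theta/(4\nu)$ from $2\pi\Int$. For $\delta/\nu\le\theta\le\pi$ this gives
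\[
 V(\theta)\gg W\theta^2/\nu^3\gg W/\nu^5 .
\]
Since $\nu=W^{o(1)}$, we obtain~\eqref{eq:minor}.

\paragraph{Expansive components}
Let $M=2^{-j}\nu$ with $j\in\Nat_0$ and $M\ge\max\{\sqrt\nu,\delta/\theta\}$. By Lemma~\ref{lem:trig}, the terms $M\le n<2M$ contribute at least $cM^\al(\ln\nu)^k$ to $V(\theta)$. If $\al>0$, the choice $M=\nu$ gives $V(\theta)\gg\nu^\al$, which suffices because $\sigma_G=\nu^{O(1)}$. If $\al=0$, put $s=\nu\theta/\delta\in[1,\pi\nu/\delta]$. There are $1+\lfloor\log_2\min\{s,\sqrt\nu\}\rfloor\gg1+\ln s$ admissible values of $j$, and each contributes at least $cW$. So the left-hand side of~\eqref{eq:minor} is
\[
 \ll\sqrt W\int_1^\infty e^{-cW(1+\ln s)}\,ds\to0 .
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:mset}}

Split $\C$ into pieces $\C_i$. Then $G=\prod_iG_i$, where $G_i$ is the series of $\K(\C_i)$. We first check that each factor is tame. A single object gives $1/(1-z^s)$ or $1+z^s$. A convergent block is covered by Lemma~\ref{lem:sub} and (T2), and an expansive or Gaussian block by Lemma~\ref{lem:llt}.

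Let $C_i$ be logarithmic on $r+d\Int$ with constant $K$ and radius $\rho_i<1$. We may assume $\gcd(r,d)=1$. Then
\[
 G_i(\rho_iz)=e^{E(z)}\prod\nolimits_{\zeta^d=1}(1-\zeta z)^{-K\zeta^{-r}/d},
\]
where $E$ has real coefficients of order $O(n^{-1-\eps})$. Such power series form a Banach algebra, so the same bound holds for $e^E$. Since $\operatorname{Re}\zeta^{-r}<1$ for $\zeta\ne1$, singularity analysis shows that the product over $\zeta$ has coefficients asymptotic to $cn^{K/d-1}$. The proof of~\eqref{eq:conv} also works for signed $v_j$ with non-zero sum. Hence $G_i$ is an expansive block with $\al>0$.

By Lemma~\ref{lem:prod}, $G$ is tame. Write $A=G-R$, so that $0\preceq R\preceq G$ and $R\preceq(1+C)^k$. If $C$ is a polynomial, then so is $R$, and we are done. Otherwise let $\rho$ be the radius of $C$. If $C(\rho)<\infty$, then (T3), Lemma~\ref{lem:sub} and (T2) apply directly to $A$.

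In the remaining cases we split each $G_i$ into monomials and blocks $G_i'$ of a common modulus $d$, and expand the product. Each $G_i$ is finite at $\rho$, or is a single expansive or Gaussian block of radius $\rho$; in the latter case we use its restrictions. So $G_i'(x)/G_i(x)$ always has a positive limit as $x\to\rho$.

Suppose that no block of $C$ of radius $\rho$ is expansive or Gaussian. Then one of them is logarithmic. By Lemma~\ref{lem:prod} each term of the expansion is an expansive block of radius $\rho$ with $\al>0$, and so is each non-zero restriction of $G$. From $c_n\rho^n\ll1/n$ we get $\rho^n[z^n]R\ll(\ln n)^k/n$, which is negligible. Thus the non-zero restrictions of $A$ are expansive blocks.

Finally, suppose that some block of $C$ of radius $\rho$ is expansive or Gaussian. By Lemmas~\ref{lem:llt} and~\ref{lem:prod} each term $\prod_iG_i'$ is Gaussian. Means and variances are additive over the factors. The Gaussian factors of radius $\rho$ satisfy $G_i'\simeq G_i$. For all others, $G_i$ and $G_i'$ have second moments $O(t^{-2})=o(\sigma_G^2)$ by~\eqref{eq:small}. Hence $\prod_iG_i'\simeq G$. The Boltzmann law of a non-zero restriction $F$ of $G$ is a mixture of the laws of such terms, all with asymptotically the same normalization. So $F$ is Gaussian and $F\simeq G$. Moreover, $\ln G(x)\ge C(x)/2$, and $\ln\sigma_G=o(C(x))$ by Lemma~\ref{lem:llt}. Let $x$ be the saddle point of $F$ for $n$. Then
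\[
 \frac{[z^n]R}{g_n}\ll\frac{(1+C(x))^k\,\sigma_G(x)}{G(x)}\to0 .
\]
Thus $a_n\sim g_n$ on the progression of $F$, and Lemma~\ref{lem:gauss}(iii) finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:nonlin}}\label{sec:nonlin}

Let $I$ be the component and $J=(J_{ij})_{i,j\in I}$. The superscripts ${}^{>M}$ and ${}^{\le M}$ denote the tail and the initial part of a series.

\paragraph{Convergence at the radius}
By ($*$), if $j$ can be reached from $i$, then $Y_i\succeq z^sY_j^{>s}$ for some $s$. So the series of $I$ have a common radius $\rho\in(0,1]$, and the inputs have radius at least $\rho$. Again by ($*$),
\[
 \mathbf Y^{>M}\succeq J^{\le M}\,\mathbf Y^{>M}.
\]
For $0<x<\rho$ the vector $\mathbf Y^{>M}(x)$ is positive, because the classes are infinite. Hence $J^{\le M}(x)$ has spectral radius at most $1$. In particular, the product of its entries along any cycle is at most $1$. Every arc of $I$ lies on a cycle. Letting $M\to\infty$ and $x\to\rho$, we find that $J(\rho)$ is finite and has spectral radius at most $1$.

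Since $I$ is nonlinear, the contexts of some arc $i_0\to j_0$ of $I$ contain a further constituent from $I$. Thus
\begin{equation}\label{eq:nonlin}
 J_{i_0j_0}\succeq z^sY_l^{>s}\qquad\text{for some }l\in I\text{ and }s\in\Nat_0 .
\end{equation}
So $Y_l(\rho)<\infty$, and then all series of $I$ and all inputs are finite at $\rho$. In particular $\rho<1$. For a rule $\Y_i=\Cyc_{\ge k}(\Y_j)$ in $I$, finiteness of $J_{ij}=Y_j^{k-1}/(1-Y_j)$ gives $Y_j(\rho)<1$.

Let $\mathbf U$ be the list, possibly empty, of inputs with radius exactly $\rho$. By Section~\ref{sec:singular} the system has the form $\mathbf Y(z)=\Phi(z,\mathbf U(z),\mathbf Y(z))$, where $\Phi(z,\mathbf u,\mathbf y)$ is analytic at $(z,\mathbf U(z),\mathbf Y(z))$ for all $|z|\le\rho$. The other inputs and the terms $Y_j(z^\ell)$, $\ell\ge2$, are part of the dependence on $z$. Let $\beta$ be the least of the exponents that (T3) assigns to the members of $\mathbf U$, and put $\beta=1$ if the list is empty.

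\paragraph{Reduction to one equation}
Fix $i\in I$ and write $Y=Y_i$. Let $\hat J$ be $J$ without row and column $i$. Let $J_{i\bullet}$ and $J_{\bullet i}$ be that row and column without the entry $J_{ii}$. As $J(\rho)$ is irreducible, $\hat J(\rho)$ has spectral radius less than $1$. So near any point of the circle $|z|=\rho$ the implicit function theorem eliminates the other unknowns. This leaves an analytic equation
\[
 Y(z)=H(z,\mathbf U(z),Y(z)),\qquad H_y(z,\mathbf U(z),Y(z))=L(z):=J_{ii}+J_{i\bullet}(1-\hat J)^{-1}J_{\bullet i}.
\]
The series $L$ counts the contexts along walks from $i$ up to the first return to $i$. Thus $L\neq0$ and $L(0)=0$. The identity $\det(1-J)=(1-L)\det(1-\hat J)$ gives $L(\rho)\le1$.

At $z=\rho$ the vectors $\mathbf l=(1,J_{i\bullet}(1-\hat J)^{-1})$ and $\mathbf v=(1,(1-\hat J)^{-1}J_{\bullet i})$, with coordinate $i$ written first, are positive by irreducibility. The chain rule gives, at this point,
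\begin{equation}\label{eq:pos}
 H_{u_m}=\mathbf l\cdot\Phi_{u_m}>0\ \text{ for every }m,\qquad H_{yy}=\mathbf l\cdot\Phi_{\mathbf{yy}}[\mathbf v,\mathbf v]>0 .
\end{equation}
Here we use that these derivatives of $\Phi$ are non-negative along the solution, and that $I$ is nonlinear.

\paragraph{The period}
Let $p$ be the greatest common divisor of the support of $L$. All contexts along closed walks at $i$ have sizes in $p\Int$. By~\eqref{eq:nonlin}, those along a closed walk through $i_0\to j_0$ have a series that dominates $z^sY^{>M}$ for some $s,M$. Hence, up to a polynomial, $Y$ is supported on one progression $r+p\Int$.

It suffices to show that $Y$ has a $\gamma$-expansion with $\lambda_1>0$. Indeed, $P_Y$ is then positive somewhere on $r+p\Int$. For $s$ in the support of $L$ and $n>s$, property ($*$) gives $y_{n+s}\ge y_n$, and so $P_Y(n+s)\ge\rho^sP_Y(n)$. By periodicity $P_Y>0$ on all of $r+p\Int$, and (T2) applies.

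\paragraph{The expansion}
Near a point $z_0$ of the circle with $L(z_0)\ne1$, the implicit function theorem expresses $Y(z)$ as an analytic function of $(z,\mathbf U(z))$. So $Y$ is analytic at $z_0$ if the inputs are, and otherwise it has a local expansion with exponent $\beta$. If $L(\rho)<1$, this covers the whole circle. The list $\mathbf U$ is then non-empty by Pringsheim's theorem, and $\lambda_1(Y)=\sum_mH_{u_m}\lambda_1(U_m)/(1-L(\rho))>0$. So we can take $\gamma=\beta$.

Now let $L(\rho)=1$. Then $L(z_0)=1$ only if $z_0^p=\rho^p$. By the form of the support of $Y$ it suffices to treat $z_0=\rho$. By~\eqref{eq:pos}, the equation $H_y=1$ has a local analytic solution $y=\eta(z,\mathbf u)$. Taylor's formula gives
\[
 H(z,\mathbf u,y)-y=Q(z,\mathbf u,y)\,(y-\eta)^2-D(z,\mathbf u)
\]
with analytic $Q$ and $D$. At the base point $Q>0$, $D=0$ and $D_{u_m}=-H_{u_m}<0$. Write $D(z)$ for $D(z,\mathbf U(z))$. For real $x\uparrow\rho$ we have $1-L(x)\sim H_{yy}\cdot(\eta-Y(x))$. Also $1-L(x)\gg\rho-x$, since $L$ is non-constant with non-negative coefficients. Therefore
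\begin{equation}\label{eq:root}
 \sqrt Q\,(\eta-Y)=\sqrt{D}\qquad\text{and}\qquad D(x)\gg(\rho-x)^2 .
\end{equation}
By the implicit function theorem, the first relation expresses $Y(z)$ as an analytic function of $(z,\mathbf U(z),\sqrt{D(z)})$.

We claim that $D(z)=cw^\beta(1+O(|w|^\eps))$ with $c>0$ and $w=1-z/\rho$. If $\mathbf U$ is non-empty, this follows from $D_{u_m}<0$ and $\beta\le1/2$. Otherwise $D$ is analytic at $\rho$, and by~\eqref{eq:root} its zero has order at most $2$. Order $2$ would make $\sqrt D$, and hence $Y$, analytic at $\rho$, contrary to Pringsheim's theorem. This proves the claim. Consequently $Y(z)=Y(\rho)-\lambda_1w^{\beta/2}+O(|w|^{\beta/2+\eps})$ in a suitable sector, with $\lambda_1>0$. So we can take $\gamma=\beta/2$. \qed

\subsection{Proof of Theorem~\ref{thm:exp}}

We call a real function \emph{definable} if it is definable in the structure $\mathbb R_{\mathrm{an},\exp}$. The definable functions include $\exp$, $\ln$ and the restrictions of real analytic functions to compact boxes. They are closed under arithmetic, composition, differentiation and inversion. The structure is o-minimal~\cite{DM,DMM}. In particular, a definable function of one variable is continuous and monotone near each end of an interval on which it is defined, and so it has a limit there in $[-\infty,\infty]$.

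Fix $\rho<1$. Every constructible series of radius at least $\rho$ is definable on a left neighbourhood of $\rho$. This is clear if the radius is larger. Otherwise we use induction over the components. A non-recursive rule combines its inputs, by arithmetic, $\exp$ and $\ln$, with functions that are analytic at $\rho$. The series of a linear component are rational functions of the inputs. Those of a nonlinear component are analytic functions of $(x,\mathbf U(x))$ or of $(x,\mathbf U(x),\sqrt{D(x)})$, by Section~\ref{sec:nonlin}.

Call a Gaussian block $F$ \emph{good} if there are definable functions $\hat F,\hat\mu,\hat\sigma$ with
\[
 F\sim\hat F,\qquad\mu_F=\hat\mu+o(\sigma_F),\qquad\sigma_F\sim\hat\sigma .
\]
We claim that in the decompositions from the proof of Theorem~\ref{thm:main} all Gaussian blocks of radius less than $1$ are good. Such blocks arise in three ways. The first is Lemma~\ref{lem:gauss}(iii), which preserves goodness. The second is a product. Here values multiply while means and variances add, so goodness is preserved by~\eqref{eq:small}. The third is the conclusion of Lemma~\ref{lem:mset} for a constructible class $\C$. There $F\simeq G$ for a constructible series $G$, and $G,\mu_G,\sigma_G$ are definable. This proves the claim.

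For a good block, $\hat\mu$ is eventually continuous and strictly increasing to infinity. Evaluating~\eqref{eq:llt} at $\xi_n=\hat\mu^{-1}(n)$ gives
\[
 f_n\sim\frac{d\cdot\hat F(\xi_n)}{\sqrt{2\pi}\,\hat\sigma(\xi_n)}\cdot\xi_n^{-n},
\]
and the right-hand side is a definable function of $n$. The other three types of blocks have definable asymptotics by definition. So the coefficients of any two blocks of radius less than $1$ in our decompositions, on the same progression, have a ratio with a limit in $[0,\infty]$. A restriction of $A$ with radius less than $1$ is therefore coefficientwise asymptotic to a constant multiple of one of its blocks. The first assertion follows from Lemma~\ref{lem:gauss}(iii). So does the second by comparing these blocks for $A$ and $B$; if $a_n$ does not grow exponentially on the progression, the limit is $0$. \qed

\subsection{Proof of Theorem~\ref{thm:osc}}

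We start from two series whose difference is exponentially small as $z\to1$. One application of $\Mset$ turns this difference into a tiny oscillation, and a second one amplifies it. In this section $F[t]$ stands for $F(e^{-t})$, and derivatives are taken with respect to $t$.

\paragraph{The classes}
Let $\Pi(z)=\prod_{n\text{ odd}}(1-z^n)^{-1}$, so that $\Pi(z^j)$ enumerates $\Mset(\Z^j\times\Mset(\Z^{2j}))$. Jacobi's identity~\cite[Ch.~21]{WW} states that
\[
 \prod_{n\ge1}(1+z^{2n-1})^8-\prod_{n\ge1}(1-z^{2n-1})^8=16z\prod_{n\ge1}(1+z^{2n})^8 .
\]
Multiplying by $\Pi(z^2)^8=\prod_n(1+z^{2n})^8$ gives $\Pi(z)^8-\Pi(-z)^8=16z\,\Pi(z^2)^{16}$. Using sums and products, form classes $\cU,\cV$ with series
\[
 U(z)=z^2\Pi(z^2)^8+16z^2\Pi(z^2)^{16},\qquad V(z)=z\Pi(z)^8+16z^4\Pi(z^4)^{16}.
\]
Then $U(z)-V(z)=z^2\Pi(-z^2)^8-z\Pi(-z)^8$. Define
\[
 \cU_1=\Z\times\Mset(\cU),\qquad\cV_1=\Z\times\Mset(\cV),\qquad\A=\Mset(\cU_1),\qquad\B=\Mset(\cV_1).
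\]
All these classes have radius $1$.

\paragraph{The oscillation}
Put $f(s)=U[s]-V[s]$ and $a=\pi^2/6$. By the transformation formula of Dedekind's eta function~\cite[Thm.~3.1]{Apostol}, the quotient $\eta(\tau)^2/(\eta(\tau/2)\eta(2\tau))$ is invariant under $\tau\mapsto-1/\tau$. With $s=-\pi\iu\tau$, this says that $e^{-s/3}\Pi(-e^{-s})^8$ is invariant under $s\mapsto\pi^2/s$. Hence, uniformly in the sector $|\arg s|\le\pi/4$,
\[
 f(s)=e^{-a/s}\big(1+O(|s|)\big).
\]
In this sector $f$ also decays exponentially at infinity. By Cauchy's estimates, $f(s)/s$ extended by zero to $s\le0$ is a Schwartz function. Its integral vanishes, because $f$ has the form $f_0(2s)-f_0(s)$ with $f_0(s)/s$ integrable. Poisson summation gives
\[
 D(t):=\ln\frac{U_1[t]}{V_1[t]}=\sum_{j\ge1}\frac{f(jt)}{j}=2\operatorname{Re}\sum_{k\ge1}I_0\Big(\frac{2\pi k}t\Big),\qquad I_\ell(\xi):=\int_0^\infty f(s)s^{\ell-1}e^{-\iu\xi s}\,ds .
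\]
Let $\omega=e^{\iu\pi/4}$ and $b=2\sqrt{a\xi}$. Rotate the path of integration and substitute $s=\omega^{-1}\sqrt{a/\xi}\,e^v$. For $\ell=0,1$ and $\xi\to\infty$, Laplace's method yields
\[
 I_\ell(\xi)=\omega^{-\ell}\Big(\frac a\xi\Big)^{\ell/2}\int_{\mathbb R}e^{-\omega b\cosh v+\ell v}\big(1+O(e^v/\sqrt\xi)\big)\,dv
 \sim\omega^{-\ell}\Big(\frac a\xi\Big)^{\ell/2}\sqrt{\frac{2\pi}{\omega b}}\,e^{-\omega b}.
\]
Since $dI_0/d\xi=-\iu I_1$, the term $k=1$ dominates in both $D$ and $D'$. Let $Z=2\sqrt{2\pi/(\omega b)}\,e^{-\omega b}$ with $b=2\sqrt{2\pi a/t}$. As $t\to0$,
\begin{equation}\label{eq:D}
 D(t)=\operatorname{Re}Z+o(|Z|),\qquad D'(t)=\sqrt{2\pi a}\;t^{-3/2}\big(\operatorname{Re}(\omega Z)+o(|Z|)\big).
\end{equation}
Here $-\ln|Z|\asymp t^{-1/2}$, and the argument of $Z$ tends continuously to $-\infty$.

\paragraph{The amplification}
For small $t$, both $U[t]$ and $V[t]$ are at least $e^{c/t}$. They and their first two derivatives are at most $e^{O(1/t)}$ in absolute value. Any series $F$ of radius $1$ with $F(0)=0$ satisfies $|F^{(\ell)}[jt]|\le e^{-(j-i)t}|F^{(\ell)}[it]|$ for $j\ge i$. Consequently
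\begin{equation}\label{eq:tail}
 \Big|\frac{d^\ell}{dt^\ell}\sum_{j\ge i}\frac{F[jt]}j\Big|\ll t^{-2}\,\big|F^{(\ell)}[it]\big|,\qquad i\in\{1,2\},\ \ell\in\{0,1,2\}.
\end{equation}
Put $T=V_1[t]$. Then $T\ge\exp\{t^{-3}\}$ and $U_1[t]=Te^{D(t)}\sim T$. By~\eqref{eq:tail} we have $|V_1^{(\ell)}[t]|\le V_1[t]\,e^{O(1/t)}$ for $\ell\le2$. Moreover,
\[
 \ln V_1[t]-\ln V_1[2t]\ge V[t]-V[2t]\ge(1-e^{-t})V[t]\ge t^{-3}.
\]
The same bounds hold for $U_1$. Applying~\eqref{eq:tail} to $U_1$ and $V_1$, we obtain
\begin{equation}\label{eq:Delta}
 \Delta(t):=\ln\frac{A[t]}{B[t]}=T\big(e^{D(t)}-1\big)+R(t),\qquad|R|+|R'|\le Te^{-t^{-2}},\qquad\sigma_A^2+\sigma_B^2\le Te^{O(1/t)}.
\end{equation}
By~\eqref{eq:D} and~\eqref{eq:Delta}, $\Delta$ is unbounded above and below as $t\to0$.

Both $\cU_1$ and $\cV_1$ contain an object of size $1$, so $(a_n)$ and $(b_n)$ are positive and non-decreasing. Suppose that $a_n\ll b_n$ on some progression $r+d\Int$. Then $a_n\ll b_{n+d}$ for all $n$, and so $A[t]\ll B[t]$, which is impossible. The same holds with $A$ and $B$ exchanged. This proves the first assertion.

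Finally, let $t\to0$ through the zeros of $\Delta$. There $|D|\ll e^{-t^{-2}}=o(|Z|)$ by~\eqref{eq:Delta}. So $\operatorname{Re}Z=o(|Z|)$, and~\eqref{eq:D} gives $|D'|\ge|Z|$. It follows that
\[
 |\mu_A-\mu_B|=|\Delta'|=\big|Te^DD'+T'(e^D-1)+R'\big|\ge Te^{-1/t},
\]
and hence $\sigma_A+\sigma_B=o(|\mu_A-\mu_B|)$. By monotonicity of the coefficients, each of $X_A$ and $X_B$ lies in $r+d\Int$ with probability $1/d+o(1)$. At these $t$ we have $A[t]=B[t]$. So, by Chebyshev's inequality, the Boltzmann law of the restriction of $A+B$ to $r+d\Int$ puts mass $1/2+o(1)$ within distance $o(|\mu_A-\mu_B|)$ of each of $\mu_A$ and $\mu_B$. No affine rescaling of such laws has a normal limit, and so the restriction is not Gaussian.

Since $a_n$ is non-decreasing and $A[t]$ exceeds every power of $1/t$, cases (I) and (II) of Theorem~\ref{thm:main} cannot occur for $\A+\B$. By Lemma~\ref{lem:gauss}(iii), case (III) with $m=1$ would make the restriction Gaussian. Hence $m\ge2$. \qed

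\end{document}
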